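# A Short Proof of the Factor Recovery Bound for the Invariance–Heterogeneity Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Liao and Cai (2026) separate shared from environment-specific latent factors by a spectral algorithm, and their main theorem bounds the errors of the two estimated blocks. We give a short, self-contained proof of the general form of this theorem, allowing unequal signal-to-noise ratios, arbitrary condition numbers and growing ranks. The proof uses one elementary perturbation lemma, applied twice, and two exact identities. It also removes one term from the rate. One side claim of the theorem, that the shared ambiguity matrix is well conditioned, is false without a proviso on the reference environment. We prove it with that proviso and give a counterexample without it.

## 1 Introduction

Data collected in several environments often mix factors common to all environments with factors particular to each. The two kinds must be separated before a predictor can be moved from one environment to another. The invariance–heterogeneity decomposition (IHD) of Gu, Liao and Cai (2026), cited below as GLC, does this with three eigendecompositions and a regression.

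The analysis is delicate because errors in the loadings make each block of factors leak into the other. GLC show that the leakage is of higher order by carrying first-order approximations through every operation. We ask:

> *How much of the algorithm has to be approximated at all?*

Only the first two eigendecompositions do, and one lemma covers both. The third eigendecomposition and the regression can be described exactly.

### 1.1 The problem under study

There are $m$ independent environments. In environment $e$ we observe $2n$ independent copies of
$$X^{(e)}=BF_I^{(e)}+A_eF_H^{(e)}+U^{(e)}\in\mathbb R^d .$$
The invariant factors $F_I^{(e)}\in\mathbb R^{r_I}$ have a common loading matrix $B$. The heterogeneous factors $F_H^{(e)}\in\mathbb R^{r_e-r_I}$ have loadings $A_e$. Write $L_e=[B,A_e]$, and let $F^{(e)}$ stack the two blocks.

The goal is to recover $F_I^{(e)}$ up to one matrix shared by all environments, and $F_H^{(e)}$ up to a matrix that may depend on $e$.

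### 1.2 New contributions

We prove the theorem that closes Appendix C.1 of GLC, which is the general version of the main result in their Section 4.2. Three observations shorten the argument.

- **One perturbation lemma suffices.** The identity minus the average loading projection has kernel exactly $\operatorname{col}(B)$. The lemma for low-rank matrices that handles PCA therefore handles the aggregation step too.
- **The heterogeneous subspace needs no expansion.** Its estimate is exactly orthogonal to the estimated invariant subspace. Leakage in one direction therefore controls leakage in the other.
- **Partialling out cancels the cross-loading exactly.** After a triangular change of coordinates, the invariant score is the residual of one noisy factor block on the other. No matrix inverse has to be expanded.

### 1.3 Related work and comparisons

The model, the algorithm, the theorem and the insight that leakage is of higher order are due to GLC. Their route uses:

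- separate expansions for the SVD and for PCA;
- six subspace estimates;
- four expansions of products and inverses of projected loadings;
- concentration of ten covariance blocks;
- a perturbation analysis of the regression.

Their arXiv text states these intermediate results and omits most of their proofs. We use none of them, and we know of no other proof of the theorem.

Averaging projections and treating their linear and quadratic errors separately goes back to Fan et al. (2019). The first two steps of IHD are those of AJIVE (Feng et al., 2018), whose subspace error is studied by Yang and Ma (2025) and Li and Lyu (2025). Song, Yang and Ma (2026) obtain bounds free of the condition number for a bias-corrected two-view estimator. Those results concern the shared subspace, whereas ours concerns factor scores.

Our tools are classical. Estimates like Lemma B.1 appear in GLC (Theorem D.1) and follow from Xia (2021). We prove it directly, by a variant of the residual argument of Wedin (1972). The eigenspaces of a difference of projections are described by Avron, Seiler and Simon (1994) and Andruchow (2014). The invariance of residuals is the principle of Frisch and Waugh (1933). Comparing empirical and population inner products is standard in random-design regression (Hsu, Kakade and Zhang, 2014).

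### 1.4 Road map and notation

Section 2 recalls the method, Section 3 states the result, and Section 4 discusses its scope. Appendices A and B contain the whole proof. Appendix C verifies the counterexamples and is not needed for the theorem.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $S^+$ for the pseudoinverse, $\nu_{\min}$ for the least singular value, and $P_A$ for the orthogonal projection onto $\operatorname{col}(A)$.

A random vector $Z$ is *sub-Gaussian with parameter $v$* if $\mathbb E\exp(a^\top Z)\le\exp(v^2\|a\|^2/2)$ for all $a$. Put $\|Z\|_\star=\|\mathbb EZZ^\top\|^{1/2}$, which for a scalar is the $L^2$ norm. The symbol $\lesssim$ hides a factor polynomial in the constant $c_1$ of Condition 1. Statements about empty blocks are vacuous.

## 2 Method

IHD takes the ranks $r_e$, a threshold $\lambda_{\rm ihd}$ and a reference environment $e_1$.

1. Let $\hat P_e$ project onto the top $r_e$ eigenvectors of the second-moment matrix of the first $n$ observations in environment $e$.
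2. Let $\hat W_I$ collect the orthonormal eigenvectors of $m^{-1}\sum_e\hat P_e$ with eigenvalue at least $1-\lambda_{\rm ihd}$. Let $\hat r_I$ be their number, and put $\hat P_I=\hat W_I\hat W_I^\top$.
3. Let $\hat W_{H,e}$ collect the top $r_e-\hat r_I$ orthonormal eigenvectors of $\hat P_e-\hat P_I$.
4. Let $\hat\Sigma_e$ be the second-moment matrix of the last $n$ observations. Set
$$M_e=\hat W_I-\hat W_{H,e}(\hat W_{H,e}^\top\hat\Sigma_e\hat W_{H,e})^{-1}\hat W_{H,e}^\top\hat\Sigma_e\hat W_I,\qquad G=M_{e_1}^\top\hat\Sigma_{e_1}M_{e_1},$$
and return
$$\hat\Phi_{I,e}=M_eG^{-1/2},\qquad \hat\Phi_{H,e}=\hat W_{H,e}(\hat W_{H,e}^\top\hat\Sigma_e\hat W_{H,e})^{-1/2}.$$

## 3 Theory

### 3.1 Conditions and rates

Let $W_I$ be an orthonormal basis of $\operatorname{col}(B)$, and let $W_{H,e}$ complete it to an orthonormal basis of $\operatorname{col}(L_e)$. The following two conditions are those of GLC.

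**Condition 1.** There is $c_1\ge1$ such that, in every environment:

(a) $L_e$ has full column rank and $\mathbb E[U^{(e)}\mid F^{(e)}]=0$.

(b) $F^{(e)}$ is sub-Gaussian with parameter $\sqrt{c_1}$, and its covariance has eigenvalues in $[1/c_1,c_1]$.

(c) The covariance $\Sigma_{U,e}$ of $U^{(e)}$ is invertible. Given $F^{(e)}$, the vector $\Sigma_{U,e}^{-1/2}U^{(e)}$ is sub-Gaussian with parameter $\sqrt{c_1}$.

**Condition 2.** $\mathbb E[F_I^{(e)}(F_H^{(e)})^\top]=0$ for all $e$, and $\|m^{-1}\sum_eW_{H,e}W_{H,e}^\top\|\le1-\epsilon$ for some $\epsilon\in(0,1]$.

With $\sigma_e^2=\|\Sigma_{U,e}\|$, define
$$\lambda_e=\frac{\nu_{\min}(L_e)^2}{\sigma_e^2},\qquad \frac1{\bar\lambda}=\frac1m\sum_e\frac1{\lambda_e},\qquad \kappa_e=\frac{\|L_e\|^2}{\nu_{\min}(L_e)^2}.$$
The signal-to-noise ratios of the two blocks, both at least $\lambda_e$, are
$$\lambda_{I,e}=\frac{\lambda_{\min}(B^\top(I-P_{A_e})B)}{\sigma_e^2},\qquad \lambda_{H,e}=\frac{\lambda_{\min}(A_e^\top(I-P_B)A_e)}{\sigma_e^2}.$$
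For $t\ge1$, put $s=t+\log(4m)$, $\tilde r_e=r_e+s$, and
$$\tau_e^2=\frac1{\lambda_e}\Big(1+\frac{d+s}n\Big),\qquad \bar\tau^2=\frac1m\sum_e\tau_e^2,\qquad \delta=\sqrt{\frac{d+t}{mn\bar\lambda}}+\bar\tau^2 .$$
The leakage rate is
$$\omega_e=\frac1\epsilon\sqrt{\frac{\tilde r_e}{mn\bar\lambda}}+\frac{\bar\tau^2}{\epsilon}+\frac{d+t}{mn\bar\lambda\epsilon^2}+\tau_e^2 .$$

### 3.2 Errors of the two factor blocks

**Theorem 1.** *Under Conditions 1 and 2, there are constants $C_1,C_2,C_3=\operatorname{poly}(c_1)$ with the following property. Let $t\ge1$, and suppose that*
$$\max_e\max\{\tilde r_e/n,\ \tau_e^2,\ \delta/\epsilon\}\le1/C_1,\qquad C_2\delta\le\lambda_{\rm ihd}\le\epsilon-C_2\delta .$$
*Then, with probability at least $1-2\exp(-t)$, we have $\hat r_I=r_I$, and there are invertible matrices $Q_I$ and $\{Q_{H,e}\}$ satisfying (i) and (ii).*

*(i) For every $e$ and a fresh observation, conditionally on the data, the errors*
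$$Q_{H,e}\hat\Phi_{H,e}^\top X^{(e)}-F_H^{(e)}\qquad\text{and}\qquad Q_I\hat\Phi_{I,e}^\top X^{(e)}-F_I^{(e)}$$
*are sub-Gaussian with respective parameters*
$$\delta_{H,e}=C_3\Big[\lambda_{H,e}^{-1/2}+\sqrt{\kappa_e}\,\omega_e\Big],\qquad \delta_{I,e}=C_3\Big[\lambda_{I,e}^{-1/2}+\sqrt{\tilde r_e/n}+\sqrt{\kappa_e}\,\omega_e\Big].$$

*(ii) The singular values of every $Q_{H,e}$ lie in $[1/(2\sqrt{c_1}),\,2\sqrt{c_1}]$. So do those of $Q_I$, provided that $\delta_{I,e_1}\le1$.*

**Remark 1 (Comparison with the general theorem of GLC).** Our $\delta$ is their $\delta_{W_I}(t)$, so the range of thresholds is the same. They assume that $\sqrt{(d+\log m+s)/(n\lambda_e)}+1/\lambda_e$ is small, which implies that $\tau_e^2$ is small. Their other two size conditions agree with ours up to constants.

In place of $\omega_e$, their bounds contain
$$\delta^{(e)}_{F,2}=\sqrt{\frac{r_e+\log m+t}{n\mu_1}}+\frac1{\mu_2}+\frac{d+\log m+t}{n(\mu_1\wedge\mu_2)},\qquad \mu_1=\lambda_e\wedge m\bar\lambda\epsilon^2,\quad \mu_2=\lambda_e\wedge\bar\lambda\epsilon .$$
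Since $s\le2.4(t+\log m)$, termwise comparison gives $\omega_e\le6\delta_{F,2}^{(e)}$. Thus (i) implies both of their error bounds. It also removes the term $\kappa_e\delta^{(e)}_{F,2}\sqrt{\tilde r_e/n}$ from their bound for $F_I$.

GLC state (ii) without the proviso $\delta_{I,e_1}\le1$. Section 4 shows that the unconditional statement is false.

For comparable signal-to-noise ratios $\lambda_e\asymp\lambda_\star$, define
$$\delta_W=\sqrt{\frac{d+\log(mn)}{n\lambda_\star}}+\frac1{\lambda_\star},\qquad \delta'=\frac1\epsilon\Big(\frac{\delta_W}{\sqrt m}+\delta_W^2+\frac1{\lambda_\star}\Big),\qquad C_A=\frac1{\epsilon(1\wedge m\epsilon)}.$$

**Corollary 2.** *Assume Conditions 1 and 2 and $\lambda_e\asymp\lambda_\star$. Suppose that $\max_e(r_e+\log(mn))/n$, $\delta_W$ and $\delta'/\epsilon$ are below a small constant, and that $\lambda_{\rm ihd}\in[C\delta',\epsilon-C\delta']$ for a large constant $C$. Then the conclusions of Theorem 1 hold with probability at least $1-n^{-10}$, with $\tilde r_e\asymp r_e+\log(mn)$ and*
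$$\omega_e\lesssim\frac1{\epsilon\sqrt m}\sqrt{\frac{\tilde r_e}{n\lambda_\star}}+C_A\delta_W^2+\frac1{\epsilon\lambda_\star}.\tag{1}$$

*Proof.* Take $t=\log(2n^{10})$. Then $s\asymp\log(mn)$, $\tau_e^2\lesssim\delta_W^2+1/\lambda_\star$ and $\delta\lesssim\epsilon\delta'$. Substitute these into Theorem 1. ∎

## 4 Discussion

**The reference environment.** The proof in GLC dismisses bounds of constant order as trivial. However, $G$ is computed in $e_1$ and used in every environment, so a poor reference can distort the scale of the scores elsewhere. In Example 1, no well-conditioned $Q_I$ satisfies their error bound. The proviso in (ii) can be met by the choice of $e_1$ whenever some environment has $\delta_{I,e}\le1$. Part (i) needs no proviso.

**The simplified rates.** The display in Section 4.2 of GLC omits two things from (1): the factor $(\epsilon\sqrt m)^{-1}$ and the term $1/(\epsilon\lambda_\star)$. Both are present in their general theorem.

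The simplified rates follow from Corollary 2 when $\epsilon\sqrt m\gtrsim1$ and either $\kappa_e\lesssim\epsilon^2\lambda_\star$ or $n\lesssim d$. In the first case, $\sqrt{\kappa_e}/(\epsilon\lambda_\star)\lesssim\lambda_\star^{-1/2}$. In the second, $1/(\epsilon\lambda_\star)\lesssim C_A\delta_W^2$. Examples 1 and 2 show that neither omission is valid in general.

**Later stages.** We do not reprove the results of GLC on auxiliary labels and prediction, which take this theorem as input. Their hypotheses make the factor errors small in the labelled environments, so our proviso holds there if $e_1$ is labelled.

## Appendix A. Proof of Theorem 1

Hidden constants do not depend on $C_1$, which is chosen last. Write
$$P_e=P_{L_e},\qquad P_I=P_B,\qquad N=I-\frac1m\sum_eP_e,\qquad \Delta=\frac1m\sum_e(\hat P_e-P_e).$$
By Condition 2, $N$ is positive semidefinite, its kernel is $\operatorname{col}(B)$, and $\|N^+\|\le1/\epsilon$.

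### Step 1. PCA within each environment

Arrange the first $n$ observations as columns, so that the data matrix is $\mathbf S_e+\mathbf U_e$ with $\mathbf S_e=L_e\mathbf F_e$. Apply Lemma B.2(b) to the linear forms of $F^{(e)}$, and then to those of $U^{(e)}$. Outside probability $2m\exp(-s)$, for all $e$,
$$\nu_{\min}(\mathbf F_e)^2\ge n/(2c_1),\qquad \|\mathbf U_e\|^2\lesssim\sigma_e^2(n+d+s).$$
Hence $\operatorname{col}(\mathbf S_e)=\operatorname{col}(L_e)$, $\sigma_e^2\|\mathbf S_e^+\|^2\le2c_1/(n\lambda_e)$, and $\|\mathbf U_e\|\|\mathbf S_e^+\|\lesssim\tau_e$. Lemma B.1 gives
$$\|\hat P_e-P_e\|\lesssim\tau_e,\qquad \|\Delta-\bar\Gamma-\bar\Gamma^\top\|\lesssim\bar\tau^2,\qquad\text{where }\ \bar\Gamma=\frac1m\sum_e(I-P_e)\mathbf U_e\mathbf S_e^+ .\tag{2}$$

Condition on factors satisfying the lower bound above. The noise vectors remain independent. For unit vectors $a,b$, the variable
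$$a^\top\bar\Gamma b=\frac1m\sum_{e,i}(\mathbf S_e^+b)_i\;a^\top(I-P_e)U_i^{(e)}$$
is therefore sub-Gaussian with squared parameter at most
$$\frac{c_1}{m^2}\sum_e\sigma_e^2\|\mathbf S_e^+\|^2\le\frac{2c_1^2}{mn\bar\lambda}.$$

Apply Lemma B.2(c) to $\bar\Gamma$ at level $t$. Apply it also to each $(r_e-r_I)\times r_I$ matrix $W_{H,e}^\top N^+\bar\Gamma W_I$ at level $s$. Since $\bar\Gamma^\top W_I=0$, (2) yields
$$\|\Delta\|\lesssim\delta,\qquad \|W_{H,e}^\top N^+\Delta W_I\|\lesssim\frac1\epsilon\Big(\sqrt{\frac{\tilde r_e}{mn\bar\lambda}}+\bar\tau^2\Big)\le\omega_e\tag{3}$$
for all $e$, outside a further probability $\exp(-t)+m\exp(-s)$.

### Step 2. The invariant and heterogeneous subspaces

Fix $e$ and drop it from $W_{H,e}$ and $\hat W_{H,e}$. Put $P_H=W_HW_H^\top=P_e-P_I$ and $\gamma=\delta/\epsilon$. Since $\bar\tau^2/\epsilon\le\gamma\le1$, we have $\gamma^2+\gamma\tau_e\lesssim\omega_e$.

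**The invariant subspace.** Choose $C_2$ so that $\|\Delta\|<C_2\delta$. By Weyl's inequality, exactly $r_I$ eigenvalues of $N-\Delta=I-m^{-1}\sum_{e'}\hat P_{e'}$ are at most $\lambda_{\rm ihd}$. Thus $\hat r_I=r_I$.

The matrix $N-\Delta$ is positive semidefinite, so $I-\hat P_I$ projects onto its $d-r_I$ leading singular vectors. Lemma B.1 with $S=N$ and $E=-\Delta$ gives
$$\|\hat P_I-P_I\|\lesssim\gamma,\qquad \|\hat P_I-P_I-P_I\Delta N^+-N^+\Delta P_I\|\lesssim\gamma^2 .\tag{4}$$
Multiply the second matrix on the left by $W_H^\top$, which annihilates $P_I$. By (3),
$$\|W_H^\top\hat W_I\|=\|W_H^\top\hat P_I\|\lesssim\omega_e .\tag{5}$$

**The heterogeneous subspace.** The matrix $\hat P_e-\hat P_I\preceq I$ fixes $\operatorname{col}(\hat P_e)\cap\ker\hat P_I$, a space of dimension at least $r_e-r_I$. Its top $r_e-r_I$ eigenvalues therefore all equal $1$. A corresponding unit eigenvector $v$ satisfies $\|\hat P_ev\|^2-\|\hat P_Iv\|^2=1$, which forces $\hat P_ev=v$ and $\hat P_Iv=0$. So, exactly,
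$$\hat P_e\hat W_H=\hat W_H,\qquad \hat P_I\hat W_H=0 .$$
These identities give
$$(I-P_H)\hat W_H=\big[(\hat P_e-P_e)-(\hat P_I-P_I)\big]\hat W_H,\tag{6}$$
$$P_I\hat W_H=(P_I-\hat P_I)\hat W_H=-\hat P_IP_H\hat W_H+(P_I-\hat P_I)(I-P_H)\hat W_H .\tag{7}$$
By (2) and (4), the matrix (6) has norm $\lesssim\tau_e+\gamma$. By (4) and (5), the matrix (7) then has norm $\lesssim\omega_e+\gamma(\tau_e+\gamma)\lesssim\omega_e$.

Both $V=[\hat W_I,\hat W_H]$ and $W=[W_I,W_H]$ have orthonormal columns. Split $V^\top W=D+\Omega$ into its block-diagonal and off-diagonal parts. For large $C_1$, (4) and (6) show that $(I-P_I)\hat W_I$ and $(I-P_H)\hat W_H$ have norm at most $1/2$. Together with (5) and (7), this gives
$$\|D^{-1}\|\le2,\qquad \|\Omega\|\lesssim\omega_e .\tag{8}$$

### Step 3. The factor scores

Condition on the first half of the data, and drop $e$ from $X,F,U,L,A,M,\hat\Sigma$.

**Triangular coordinates.** Write $L=WK$. Then $K$ is block upper triangular and has the singular values of $L$. Define
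$$\tilde F=(DK)^{-1}V^\top X=F+\Psi F+\zeta,\qquad \Psi=K^{-1}D^{-1}\Omega K,\qquad \zeta=K^{-1}D^{-1}V^\top U .$$
By (8), $\|\Psi\|\lesssim\sqrt{\kappa_e}\,\omega_e$ and $\mathbb E\zeta\zeta^\top\preceq4\sigma_e^2(L^\top L)^{-1}$. The diagonal blocks of $(L^\top L)^{-1}$ are the inverses of the Schur complements $B^\top(I-P_A)B$ and $A^\top(I-P_B)A$. Hence
$$\|\tilde F_c-F_c\|_\star\lesssim\lambda_{c,e}^{-1/2}+\sqrt{\kappa_e}\,\omega_e,\qquad c\in\{I,H\}.\tag{9}$$
Because $DK$ is invertible and block upper triangular,
$$\hat W_I^\top X=J\tilde F_I+J'\tilde F_H,\qquad \hat W_H^\top X=J''\tilde F_H,\tag{10}$$
with $J$ and $J''$ invertible. The block $J=\hat W_I^\top W_IW_I^\top B=\hat W_I^\top B$ does not depend on $e$.

**The second half of the data.** Let $\mathcal H$ be the span of the coordinates of $F$ and $V^\top U$, a space of dimension $2r_e$. Put $\langle f,g\rangle=\mathbb Efg$. Let $\langle f,g\rangle_n$ be the average of $fg$ over the last $n$ observations, with norm $\|\cdot\|_n$. By Lemma B.2(b) and polarization, outside probability $\exp(-s)$,
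$$|\langle f,g\rangle_n-\langle f,g\rangle|\le\rho\|f\|_\star\|g\|_\star\quad\text{for all }f,g\in\mathcal H,\tag{11}$$
where $\rho\lesssim\sqrt{\tilde r_e/n}$ and $\rho\le1/4$. In particular $V^\top\hat\Sigma V\succ0$, so all inverses in the algorithm exist. Summing over environments, the total failure probability is at most $4m\exp(-s)+\exp(-t)=2\exp(-t)$.

Let $\Pi$ be the $\langle\cdot,\cdot\rangle_n$-orthogonal projection of $\mathcal H$ onto the span of the coordinates of $\hat W_H^\top X$. By (10), this is also the span of the coordinates of $\tilde F_H$. By (11), $\Pi$ and $I-\Pi$ have norm at most $2$ with respect to $\|\cdot\|_\star$.

Applying $\Pi$ coordinatewise, the definition of $M$ reads $M^\top X=(I-\Pi)\hat W_I^\top X$. By (10), this equals $J(I-\Pi)\tilde F_I$. Set
$$Q_I=J^{-1}G^{1/2},\qquad Q_{H,e}=(J'')^{-1}(\hat W_H^\top\hat\Sigma\hat W_H)^{1/2}.$$
Then $Q_I$ does not depend on $e$, and
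$$Q_{H,e}\hat\Phi_{H,e}^\top X=\tilde F_H,\qquad Q_I\hat\Phi_{I,e}^\top X-F_I=(I-\Pi)(\tilde F_I-F_I)-\Pi F_I .\tag{12}$$

**The term $\Pi F_I$.** We claim that
$$\|\Pi F_I\|_\star\lesssim\rho+\|\Psi\| .\tag{13}$$
If $\|\Psi\|>1/2$, this follows from $\|\Pi F_I\|_\star\le2\sqrt{c_1}$.

Otherwise, take a linear form $f$ in $F_I$, and write $h=\Pi f=v^\top\tilde F_H$. Since $\zeta$ is uncorrelated with $F$,
$$\|h\|_\star\ge\|v^\top(F+\Psi F)_H\|_\star\ge\|v\|/(2\sqrt{c_1}).$$
Since $f$ is uncorrelated with $F_H$ and $\zeta$,
$$\langle f,h\rangle=\langle f,v^\top(\Psi F)_H\rangle\le\sqrt{c_1}\,\|\Psi\|\,\|v\|\,\|f\|_\star\le2c_1\|\Psi\|\,\|f\|_\star\|h\|_\star .$$
By (11),
$$\tfrac34\|h\|_\star^2\le\|h\|_n^2=\langle f,h\rangle_n\le(2c_1\|\Psi\|+\rho)\|f\|_\star\|h\|_\star ,$$
which proves (13).

Equations (9), (12) and (13) give both rates of part (i) in the norm $\|\cdot\|_\star$. Lemma B.2(a) turns them into sub-Gaussian parameters at the cost of a factor $c_1$. We take $C_3$ large enough that the invariant error has $\|\cdot\|_\star$-norm at most $\delta_{I,e}/(4c_1)$.

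**Conditioning.** Suppose that $Z$ has coordinates in $\mathcal H$ and identity empirical second moment, and that $\|QZ-F_c\|_\star\le1/(4\sqrt{c_1})$. For a unit vector $u$, we have $\|Q^\top u\|=\|u^\top QZ\|_n$, while $\|u^\top QZ\|_\star$ lies between $3/(4\sqrt{c_1})$ and $5\sqrt{c_1}/4$. By (11), the singular values of $Q$ lie in $[1/(2\sqrt{c_1}),2\sqrt{c_1}]$.

This applies to $Q_I$, with $Z=\hat\Phi_{I,e_1}^\top X^{(e_1)}$, whenever $\delta_{I,e_1}\le1$. It applies to $Q_{H,e}$, with $Z=\hat\Phi_{H,e}^\top X$, whenever $\|\tilde F_H-F_H\|_\star\le1/(4\sqrt{c_1})$.

If the last inequality fails, replace $Q_{H,e}$ by the identity. By (11), the error is then at most $2+\sqrt{c_1}\le12c_1\|\tilde F_H-F_H\|_\star$, so (i) still holds. ∎

## Appendix B. Auxiliary results

### B.1 Matrix perturbation

**Lemma B.1.** *Let $S$ have rank $k$, let $P=SS^+$, and let $\hat P$ project onto $k$ leading left singular vectors of $S+E$. Put $\tau=\|E\|\|S^+\|$ and $\Gamma=(I-P)ES^+$. Then*
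$$\|\hat P-P\|\le2\tau,\qquad \|\hat P-P-\Gamma-\Gamma^\top\|\le12\tau^2 .$$

*Proof.* Let $\hat R$ project onto the matching right singular vectors, and put
$$T=(I-\hat P)(S+E)=(S+E)(I-\hat R).$$
Weyl's inequality gives $\|T\|\le\|E\|$. Hence $(I-\hat P)S$ and $S(I-\hat R)$ have norm at most $2\|E\|$. Since $P$ and $\hat P$ have equal rank,
$$\|\hat P-P\|=\|(I-\hat P)SS^+\|\le2\tau .$$

From $T=T(I-\hat R)$ and $S^+=S^\top(S^+)^\top S^+$, we obtain
$$\|TS^+\|=\big\|T\,[S(I-\hat R)]^\top(S^+)^\top S^+\big\|\le2\tau^2 .$$
Therefore $(I-\hat P)P+\Gamma=TS^++(\hat P-P)ES^+$ has norm at most $4\tau^2$. The second claim follows from the identity
$$\hat P-P=-(I-\hat P)P-P(I-\hat P)+(\hat P-P)^2 .\qquad∎$$

### B.2 Concentration

**Lemma B.2.** *Assume Condition 1, and let $s\ge1$. Below, $C$ is an absolute constant.*

*(a) Every linear form $f$ in $(F^{(e)},U^{(e)})$ is sub-Gaussian with parameter $c_1\|f\|_\star$.*

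*(b) Fix a $k$-dimensional space of such forms, and let $\|f\|_n^2$ average $f^2$ over $n$ independent observations. With probability at least $1-\exp(-s)$, every $f$ in the space satisfies*
$$\big|\|f\|_n^2-\|f\|_\star^2\big|\le Cc_1^2\Big(\sqrt{\tfrac{k+s}n}+\tfrac{k+s}n\Big)\|f\|_\star^2 .$$

*(c) Let $Z$ be a random $k_1\times k_2$ matrix such that $a^\top Zb$ is sub-Gaussian with parameter $v$ for all unit $a,b$. Then $\|Z\|\le Cv\sqrt{k_1+k_2+s}$ with probability at least $1-\exp(-s)$.*

*Proof.* For (a), write $f=b^\top F+a^\top U$ and condition on $F$. This gives
$$\log\mathbb E\exp f\le c_1(\|b\|^2+a^\top\Sigma_{U}a)/2\le c_1^2\|f\|_\star^2/2 .$$

Part (b) is the standard covariance bound for isotropic sub-Gaussian vectors (Vershynin, 2018, Theorem 4.6.1 and its proof), applied to an $L^2$-orthonormal basis of the space.

For (c), take $1/4$-nets of the two unit spheres, of sizes at most $9^{k_1}$ and $9^{k_2}$. Then $\|Z\|\le2\max a^\top Zb$ over the nets (Vershynin, 2018, Section 4.4). A union bound finishes the proof. ∎

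## Appendix C. Counterexamples

In both examples, $d=3$, $m=2$, $r_I=1$ and $r_e=2$. The factors are standard Gaussian and the noise is independent Gaussian, so $c_1=1$. Let $w_1,w_2,w_3$ be the standard basis, and take $B=w_1$.

**Example 1.** Let $e_1=1$, $A_1=aw_2$ with $0<a\le1$, and $A_2=w_3$. Take
$$\Sigma_{U,1}=\frac{a^2}{\lambda}I,\qquad \Sigma_{U,2}=\frac1{3\lambda}\big(2I+w_1w_2^\top+w_2w_1^\top\big).$$
Then $\lambda_1=\lambda_2=\lambda$, $\epsilon=1/2$, $\kappa_1=a^{-2}$ and $\kappa_2=1$. With $\lambda_{\rm ihd}=1/4$, the hypotheses of both versions of the theorem in GLC hold for large $\lambda$ and $n$.

Let $n\to\infty$. The relevant eigengaps are positive, so the output converges almost surely, up to signs, to its population version. Define the small angle $\phi$ by $\tan2\phi=2/(3\lambda)$, and put
$$v=\cos\phi\,w_1+\sin\phi\,w_2,\qquad v_\perp=-\sin\phi\,w_1+\cos\phi\,w_2 .$$
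The two principal planes are $\operatorname{span}(w_1,w_2)$ and $\operatorname{span}(v,w_3)$. In the limit, therefore, $\hat W_I=M_2=v$, $\hat W_{H,1}=v_\perp$ and $\hat W_{H,2}=w_3$.

*The proviso in (ii) cannot be dropped.* The limit of $G$ is the least variance of $(v+xv_\perp)^\top X^{(1)}$ over $x$. Taking $x=\cot\phi$ gives $G\le2a^2/\sin^2\phi$. Since $v^\top X^{(2)}$ has variance at least $1$, every $|Q_I|\ge1/2$ satisfies
$$\|Q_I\hat\Phi_{I,2}^\top X^{(2)}-F_I^{(2)}\|_\star\ge\frac{\sin\phi}{2\sqrt2\,a}-1 .$$
This is unbounded as $a\to0$, whereas the claimed bound for environment 2 does not depend on $a$.

*The last term of (1) cannot be dropped.* Take $a=\tan\phi\asymp1/\lambda$. Then $v_\perp^\top X^{(1)}$ equals $\sin\phi\,(F_H-F_I)$ plus independent noise. Every multiple of it is at $L^2$ distance at least $1/\sqrt2$ from $F_H$. Without the last term of (1), the limiting bound would be $O(\lambda^{-1/2}+\sqrt{\kappa_1}\,\lambda^{-2})=O(\lambda^{-1/2})$.

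**Example 2.** Let $A_1=w_2$, $A_2=\cos\psi\,w_2+\sin\psi\,w_3$ and $\Sigma_{U,e}=I/\lambda$. Then $\kappa_e=1$ and $\epsilon=(1-\cos\psi)/2$. Fix a large $n$ and a small $\psi>0$, take $\lambda_{\rm ihd}=\epsilon/2$, and let $\lambda\to\infty$.

By (2), (4) and (7),
$$|w_1^\top\hat W_{H,1}|\ge\tfrac12|w_2^\top N^+\bar\Gamma w_1|-O_{\mathbb P}(1/\lambda).$$
Given the factors, $w_2^\top N^+\bar\Gamma w_1$ is a centered Gaussian with variance
$$\frac1{4\lambda}\sum_e\|(I-P_e)N^+w_2\|^2\,\|\mathbf S_e^+w_1\|^2\ \asymp\ \frac{w_2^\top N^+w_2}{n\lambda},$$
where the comparison holds with high probability. By Cauchy–Schwarz,
$$w_2^\top N^+w_2\ge\frac1{w_2^\top Nw_2}=\frac2{\sin^2\psi}.$$
Hence $|w_1^\top\hat W_{H,1}|\gtrsim1/(\psi\sqrt{n\lambda})$ with probability at least $1/2$.

Every multiple of $\hat W_{H,1}^\top X^{(1)}$ is at $L^2$ distance at least $|w_1^\top\hat W_{H,1}|$ from $F_H$. Without the factor $(\epsilon\sqrt m)^{-1}$ in (1), the bound would be at most $C\lambda^{-1/2}$ for large $\lambda$, with $C$ independent of $\psi$. This fails once $\psi\sqrt n$ is small.
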